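\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\alph*), ref=(\alph*)}
\usepackage{hyperref}

\newcommand{\be}[1]{\textbf{\textit{#1}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\LS}[1]{\overline{#1}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Ker}{\operatorname{Ker}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Singular BGG complexes in type C by translation}
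\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mr\dj{}en's theorem on the existence and exactness of singular BGG complexes over the Lagrangian Grassmannian. The complexes are obtained from a piece of the de Rham complex by repeated tensoring with the natural representation. They turn out to be exact locally, as well as over the big affine cell.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

A finite-dimensional irreducible module over a complex semisimple Lie algebra has a resolution by Verma modules \cite{BGG} and, for each parabolic subalgebra, one by generalized Verma modules \cite{Lep}. The dual object is a complex of homogeneous bundles and invariant differential operators on $G/P$, see \cite{CSS}. Its shape is the Hasse diagram of $P$, and all its operators are standard.

In singular infinitesimal character the standard operators no longer suffice. The missing ones were supplied by Pand\v{z}i\'c and Sou\v{c}ek \cite{PS} for Grassmannians, and by Mr\dj{}en \cite{Mr} for the Lagrangian Grassmannian of $\operatorname{Sp}(2n,\C)$. Mr\dj{}en's theorem concerns an integral infinitesimal character lying on exactly one wall. The bundles with this character form one complex if the wall belongs to a short simple root (the first kind), and two complexes if it belongs to the long one (the second kind). Each complex has the shape of the regular one in rank $n-2$, and is exact in positive degrees over the big affine cell.

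The proof in \cite{Mr} uses the Penrose transform, with a separate chase through a \v{C}ech bicomplex for each kind. For the dual complexes of generalized Verma modules there is an older route, which transports Lepowsky's resolution through the Enright--Shelton equivalence \cite{ES}; see \cite{EH,BH}. There the work lies in the equivalence. Kapranov and Serganova \cite{KS} recently avoided it for the oscillator module, whose highest weight is not integral.

We prove Mr\dj{}en's theorem (Theorems \ref{thm:construction} and \ref{thm:exactness}) with neither of these tools. On the wall of $\alpha_1$ no non-standard operator is needed, and the complex is a translate of a truncated de Rham complex. Tensoring with $\C^{2n}$ then carries it from each wall to the next, and at the last wall it splits in two. The non-standard operators are simply the images of standard ones, and their relations and exactness are preserved because the functors are exact. We also obtain local exactness, which in \cite{Mr} is conditional on a conjecture about twistor cohomology. We do not address that conjecture itself.

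Several ingredients have precedents. Producing new operators by tensoring is the translation principle of Eastwood and Rice \cite{ER}. Moving a repeated coordinate by means of the natural representation is familiar from the weight diagrams of \cite{BS,EhS}. Our truncated complex is the BGG resolution of a Kostant module \cite{BH}, so its exactness is known. Translating such complexes to a wall and cancelling isomorphisms is the method of Mazorchuk and Mr\dj{}en \cite{MM}, and Perlman \cite{Per} also studies their differentials by translation. The splitting in Lemma \ref{lem:parity} is due to Enright and Shelton. The passage to holomorphic sections is a special case of the Ehrenpreis--Malgrange--Palamodov theory \cite{Pal}. We prove what we need of all this. Apart from textbook facts, we quote only the three classical results in Subsection \ref{sub:classical}.

\subsection{The parabolic subalgebra}
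Let $G=\operatorname{Sp}(2n,\C)$ with $n\ge2$, and let $\fg$ be its Lie algebra. All weights $\mu=[\mu_1,\ldots,\mu_n]$ are integral. The simple roots are $\alpha_j=\epsilon_j-\epsilon_{j+1}$ for $j<n$ and $\alpha_n=2\epsilon_n$, with reflections $s_j$ and fundamental weights $\omega_j=\epsilon_1+\dots+\epsilon_j$. We have $\rho=[n,\ldots,1]$, and we write $w\cdot\mu=w(\mu+\rho)-\rho$.

Let $\fp=\fl\oplus\fu$ be the parabolic subalgebra obtained by crossing $\alpha_n$. Then $\fl\cong\mathfrak{gl}(n,\C)$, the radical $\fu$ is abelian with roots $\Delta(\fu)=\{\epsilon_i+\epsilon_j : i\le j\}$, and $G/P$ is the Lagrangian Grassmannian. A weight $\mu$ is $\fp$-dominant if the coordinates of $\mu+\rho$ strictly decrease, and then $F(\mu)$ is the irreducible $\fp$-module of highest weight $\mu$. The grading element $E$ acts on it by the \be{conformal weight} $c(\mu)=\frac12\sum\mu_i$.

\subsection{Algebraic setup}
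We follow \cite{Hum}. Write $M_\fb(\mu)$ for the Verma module, $L(\mu)$ for its simple quotient, and $M(\mu)$ for its largest quotient in the parabolic category $\cO^\fp$. Thus $M(\mu)=U(\fg)\otimes_{U(\fp)}F(\mu)\cong S(\fu^-)\otimes F(\mu)$ if $\mu$ is $\fp$-dominant, and $M(\mu)=0$ otherwise. The top eigenspace of $E$ is $F(\mu)$, so
\begin{equation}\label{eq:weight}
\text{every composition factor $L(\mu')$ of $M(\mu)$ has $\mu'=\mu$ or $c(\mu')<c(\mu)$.}
\end{equation}
The endomorphisms of $M(\mu)$ are scalars.

If $\lambda+\rho$ is dominant and $w\le w'$ in the Bruhat order, there is an embedding $M_\fb(w'\cdot\lambda)\subseteq M_\fb(w\cdot\lambda)$, unique up to a scalar. It induces the \be{standard} homomorphism $M(w'\cdot\lambda)\to M(w\cdot\lambda)$, which may be zero.

The \be{Hasse diagram} $W^\fp$ consists of the Weyl group elements $w$ for which $w\cdot0$ is $\fp$-dominant. It has an arrow $w\to w'$ when $w<w'$ and $l(w')=l(w)+1$. For $w\in W^\fp$ and $\lambda+\rho$ dominant,
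\begin{equation}\label{eq:presentation}
M(w\cdot\lambda)=M_\fb(w\cdot\lambda)\Big/\sum_{i<n}M_\fb(s_iw\cdot\lambda).
\end{equation}

\subsection{Duality}\label{sub:duality}
Let $\cO_\fp(\mu)$ be the sheaf of holomorphic sections of $G\times_PF(\mu)^*$. Invariant differential operators $\cO_\fp(\mu)\to\cO_\fp(\mu')$ correspond contravariantly to homomorphisms $M(\mu')\to M(\mu)$, see \cite[Chapter 11]{BE}. An operator is standard if its homomorphism is.

A homomorphism is a matrix over $S(\fu^-)$, homogeneous of degree $c(\mu)-c(\mu')$. On the big affine cell $X\cong\fu^-$ the operator is the transposed matrix, read as a differential operator with constant coefficients. In particular, a non-zero operator has order $c(\mu)-c(\mu')$.

\subsection{Three classical results}\label{sub:classical}

\subsubsection*{The regular complex \cite{Lep}}
The standard homomorphism $M(w'\cdot0)\to M(w\cdot0)$ is non-zero for each arrow $w\to w'$ of $W^\fp$. With suitable signs, these maps are the components of the differential of a complex
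\[ B_i=\bigoplus_{w\in W^\fp,\ l(w)=i}M(w\cdot0). \]
It is dual to the de Rham complex of $G/P$. We will not need its exactness.

\subsubsection*{Translation functors \cite[7.6--7.9]{Hum}}
Let $\lambda+\rho$ and $\mu+\rho$ be dominant, and suppose that every simple root orthogonal to $\lambda+\rho$ is orthogonal to $\mu+\rho$. The translation functor $T_\lambda^\mu$ is exact and sends $M_\fb(w\cdot\lambda)$ to $M_\fb(w\cdot\mu)$. It is an equivalence of blocks if the two sets of orthogonal simple roots coincide. Put
\[ \lambda_j=-\omega_j,\qquad \theta_j=T_0^{\lambda_j}. \]
Then $\theta_jL(w\cdot0)\ne0$ if and only if $ws_j<w$.

We note two consequences, for $w\in W^\fp$. By \eqref{eq:presentation}, $T_\lambda^\mu$ sends $M(w\cdot\lambda)$ to $M(w\cdot\mu)$, and standard homomorphisms to standard ones. Also, a non-zero image of $M(w\cdot0)$ has $L(w\cdot0)$ as a quotient, so
\begin{equation}\label{eq:survive}
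\text{if $ws_j<w$, then $\theta_j$ kills no non-zero homomorphism with source $M(w\cdot0)$.}
\end{equation}

\subsubsection*{Jantzen's sum formula \cite{Jan}}
For a weight $a$ put $\chi(a)=\sum_\pi\operatorname{sgn}(\pi)\ch M_\fb(\pi a-\rho)$, where $\pi$ runs over the permutations of the coordinates. This is alternating in $a$, and equals $\ch M(a-\rho)$ if $a$ is strictly decreasing. For such $a$, the module $M(a-\rho)$ has a finite chain of submodules $M^1\supseteq M^2\supseteq\cdots$, with $M^1$ the maximal submodule, such that
\begin{equation}\label{eq:sum}
\sum_{i>0}\ch M^i=\sum_{\beta\in\Delta(\fu),\ \langle a,\check\beta\rangle>0}\chi(s_\beta a).
\end{equation}
See also \cite[Section 4]{HX}, where this is proved for the radical filtration.

\section{Structure of the Hasse diagrams}

\subsection{The regular diagram}
We use the Lascoux--Sch\"utzenberger notation, as in \cite{EHP,Mr}. An element $w\in W^\fp$ changes the signs of some coordinates of $\rho$ and sorts the result. It is recorded by the binary word $\LS{d_1\ldots d_n}$, where $d_i=1$ if the $i$-th coordinate changes sign. Every word occurs, and
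\begin{equation}\label{eq:length}
l(w)=\sum_{d_i=1}(n+1-i)=-c(w\cdot0).
\end{equation}
Each arrow has the form $w\to ws_j$, and we call $j$ its \be{type}. An arrow of type $j<n$ replaces $d_jd_{j+1}=01$ by $10$. An arrow of type $n$ replaces $d_n=0$ by $1$. We write $W^r$ for this directed graph on the words of length $r$, so that $W^\fp=W^n$.

\subsection{The singular diagrams}
The minimal weight on the wall of $\alpha_k$ is $\lambda_k$:
\[ \lambda_k+\rho=[n-1,\ldots,n-k,n-k,\ldots,1]\quad(k<n),\qquad \lambda_n+\rho=[n-1,\ldots,1,0]. \]
For $w\in W^\fp$, the weight $w\cdot\lambda_k$ is $\fp$-dominant exactly when $w$ is an end of an arrow of type $k$. The two ends give the same weight, and different arrows give different weights. The sources of these arrows form the \be{singular Hasse diagram}. We parametrize them by $u=\LS{u_1\ldots u_{n-2}}\in W^{n-2}$:
\begin{align*}
w_k(u)&=\LS{u_1\ldots u_{k-1}\,\mathbf{01}\,u_k\ldots u_{n-2}} &&(k<n),\\
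w_n^\pm(u)&=\LS{u_1\ldots u_{n-2}\,d\,\mathbf{0}} &&(k=n).
\end{align*}
Here the digit $d$ is chosen so that the number of ones is even for $w_n^+$ and odd for $w_n^-$. Put $M_k(u)=M(w_k(u)\cdot\lambda_k)$ and $M_n^\pm(u)=M(w_n^\pm(u)\cdot\lambda_n)$. These are all the generalized Verma modules in the block $\cO^\fp_k$ of $\cO^\fp$ determined by the infinitesimal character of $\lambda_k$.

Under any of these parametrizations, an arrow $u\to u'$ gives a pair of words $w,w'$. Either $w\to w'$ is an arrow of $W^\fp$ not involving the bold digits, or the pair appears in the table below. We call $u\to u'$ \be{ordinary} in the first case and \be{exceptional} in the second.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc|c}
 & w & x & w' & c(w\cdot\lambda_k)-c(w'\cdot\lambda_k)\\ \hline
2\le k\le n-2 & \LS{\ldots0\mathbf{01}1\ldots} & \LS{\ldots1\mathbf{00}1\ldots} & \LS{\ldots1\mathbf{01}0\ldots} & 2\\
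k=n-1 & \LS{\ldots0\mathbf{01}} & \LS{\ldots1\mathbf{00}} & \LS{\ldots1\mathbf{01}} & 2\\
k=n & \LS{\ldots00\mathbf{0}} & \LS{\ldots01\mathbf{0}} & \LS{\ldots11\mathbf{0}} & 3
\end{array}
\end{equation}
The auxiliary word $x$ satisfies $w<x<w'$. For an ordinary arrow, the difference of the conformal weights is $1$.

\section{Construction of the complexes}

\begin{theorem}\label{thm:construction}
Let $\lambda+\rho$ be dominant, integral, and orthogonal to $\alpha_k$ but to no other simple root. Let $w(u)$ stand for $w_k(u)$ if $k<n$, and for either one of the families $w_n^\pm(u)$ if $k=n$. There are non-zero invariant differential operators
\[ \cO_\fp(w(u)\cdot\lambda)\to\cO_\fp(w(u')\cdot\lambda), \]
one for each arrow $u\to u'$ of $W^{n-2}$, with the following properties.
\begin{enumerate}
\item\label{it:standard} They are standard on the ordinary arrows and non-standard on the exceptional ones. For $\lambda=\lambda_k$, the non-standard operators have order $2$ if $k<n$, and order $3$ if $k=n$.
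\item\label{it:complex} Every square anticommutes, and the operators make
\[ \Delta^i=\bigoplus_{l(u)=i}\cO_\fp(w(u)\cdot\lambda) \]
into a complex, the \be{singular BGG complex}.
\item\label{it:dual} The dual complex of generalized Verma modules is exact in positive degrees.
\end{enumerate}
\end{theorem}

We work on the dual side, and keep track of the following property.

\begin{definition}
Let $N(u)$, $u\in W^{n-2}$, be $\fg$-modules. A \be{$W^{n-2}$-resolution} with terms $N(u)$ is a complex $K_i=\bigoplus_{l(u)=i}N(u)$ that is exact in positive degrees, and whose differential has a non-zero component $N(u')\to N(u)$ precisely when $u\to u'$.
\end{definition}

\subsection{The first wall}
No arrow changes the first digit from $1$ to $0$. Hence the summands of $B$ indexed by words beginning with $0$ form a subcomplex. Let $Q$ be the quotient. It is indexed by the words beginning with $1$, so $Q_i=0$ for $i<n$.

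\begin{proposition}\label{prop:first}
We have $H_i(Q)=0$ for $i>n$. After a shift of degrees by $n$, the complex $\theta_1Q$ is a $W^{n-2}$-resolution with terms $M_1(u)$.
\end{proposition}

\begin{proof}
We first show that $\theta_jQ$ is exact for $j\ge2$. Arrows of type $j$ preserve the first digit. So the non-zero summands of $\theta_jQ$ come in pairs, with two copies of $M(w\cdot\lambda_j)$ for each arrow $w\to ws_j$ between words beginning with $1$. The component of the differential within a pair is non-zero by \eqref{eq:survive}, hence an isomorphism. Every other non-zero component joins two different pairs, so by \eqref{eq:weight} it strictly raises $c(w\cdot\lambda_j)$. Filter $\theta_jQ$ by this number. The associated graded complex is a direct sum of isomorphisms, and therefore $\theta_jQ$ is exact.

Now let $L(y\cdot0)$, with $y\in W^\fp$, be a composition factor of $H_i(Q)$. It is killed by $\theta_j$ for all $j\ge2$, so $y$ is not the target of an arrow of type $j\ge2$. This forces all digits of $y$ after the first to be $0$, whence $l(y)\le n$. But $L(y\cdot0)$ occurs in $Q_i$, so $i\le l(y)$ by \eqref{eq:weight} and \eqref{eq:length}. Thus $i\le n$.

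The summands of $Q$ that survive $\theta_1$ are indexed by the words $\LS{10u}$, and they become the modules $M_1(u)$. We have $l(\LS{10u})=n+l(u)$, and the arrows among these words are those of $W^{n-2}$. Each $\LS{10u}$ is the target of an arrow of type $1$, so the corresponding maps remain non-zero by \eqref{eq:survive}. Exactness in positive degrees follows from the first assertion.
\end{proof}

\subsection{First kind}
For $k<n$, let $\Phi_k\colon\cO^\fp_k\to\cO^\fp_{k+1}$ be the exact functor that tensors with $\C^{2n}$ and projects to the block $\cO^\fp_{k+1}$.

\begin{lemma}\label{lem:move}
For $k\le n-2$ we have $\Phi_kM_k(u)\cong M_{k+1}(u)$. The module $\Phi_{n-1}M_{n-1}(u)$ has a two-step filtration whose quotients are $M_n^+(u)$ and $M_n^-(u)$, in some order.
\end{lemma}

\begin{proof}
Write $M_k(u)=M(\mu)$. The module $M(\mu)\otimes\C^{2n}$ is induced from $F(\mu)\otimes\C^{2n}$, so it has a filtration with quotients $M(\mu\pm\epsilon_i)$, each occurring once. The non-zero quotients arise by moving one coordinate of $\mu+\rho$ to an adjacent unoccupied integer.

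The infinitesimal character is the multiset of absolute values of the coordinates. Put $m=n-k$. In passing from $\lambda_k$ to $\lambda_{k+1}$, one copy of $m$ is replaced by $m-1$. So the projection retains only the moves
\[ m\mapsto m-1,\qquad -m\mapsto-(m-1). \]
Both $m$ and $-m$ are coordinates of $\mu+\rho$. If $m\ge2$, exactly one of $\pm(m-1)$ is occupied, so exactly one move is possible. Afterwards both of $\pm(m-1)$ are occupied, and the remaining coordinate $\pm m$ has the sign that $\pm(m-1)$ had before. On words, this replaces $\mathbf{01}u_k$ by $u_k\mathbf{01}$. If $m=1$, both moves are possible, and they replace the final $\mathbf{01}$ by $1\mathbf{0}$ and by $0\mathbf{0}$.
\end{proof}

\begin{lemma}\label{lem:faithful}
Let $k<n$, and let $\Phi\colon\cO^\fp_k\to\cO^\fp$ be an exact functor sending the $M_k(u)$ to non-zero generalized Verma modules with distinct highest weights. Then $\Phi$ sends a $W^{n-2}$-resolution with terms $M_k(u)$ to one with terms $\Phi M_k(u)$.
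\end{lemma}

\begin{proof}
The classes of the $M_k(u)$ form a basis of the Grothendieck group of $\cO^\fp_k$, and their images are linearly independent. So $\Phi$ kills no non-zero module. Being exact, it preserves exactness and images, and hence kills no non-zero homomorphism.
\end{proof}

Starting from Proposition \ref{prop:first} and applying $\Phi_1,\Phi_2,\ldots,\Phi_{n-2}$, we obtain a $W^{n-2}$-resolution with terms $M_k(u)$ for every $k<n$.

\subsection{Second kind}
The \be{parity} of $M(\mu)$ or $L(\mu)$ in $\cO^\fp_n$ is that of the number of negative coordinates of $\mu+\rho$. Thus $M_n^+(u)$ is even and $M_n^-(u)$ is odd.

\begin{lemma}[Enright--Shelton]\label{lem:parity}
The block $\cO^\fp_n$ is the direct sum of two subcategories, one containing the even generalized Verma modules and the other the odd ones.
\end{lemma}

\begin{proof}
We show by induction on $c(\mu)$ that all composition factors of $M(\mu)$ have the parity of $M(\mu)$. The weight $a=\mu+\rho$ has one zero coordinate $a_z$. For $a_i>0$, the reflections of $a$ in $2\epsilon_i$ and in $\epsilon_i+\epsilon_z$ differ by a transposition, so their terms in \eqref{eq:sum} cancel. Each remaining reflection replaces two non-zero coordinates $a_i,a_j$ by $-a_j,-a_i$, where $a_i+a_j>0$. It preserves the parity and lowers the conformal weight. So every composition factor of $M^1$ occurs in some $M(\mu')$ of the same parity with $c(\mu')<c(\mu)$, and the induction goes through.

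A non-split extension of two non-isomorphic simple modules in $\cO^\fp$ is a highest weight module or the dual of one. Its two factors therefore occur in a single generalized Verma module. Hence simple modules of opposite parity have no extensions, and the decomposition follows since all modules have finite length.
\end{proof}

Accordingly $\Phi_{n-1}=\Phi^+\oplus\Phi^-$, where $\Phi^\pm$ are exact and $\Phi^\pm M_{n-1}(u)\cong M_n^\pm(u)$ by Lemma \ref{lem:move}. Lemma \ref{lem:faithful} now gives $W^{n-2}$-resolutions with terms $M_n^+(u)$ and with terms $M_n^-(u)$.

\subsection{Proof of Theorem \ref{thm:construction}}
The equivalence $T_{\lambda_k}^{\lambda}$ respects generalized Verma modules and standard homomorphisms, so we may assume $\lambda=\lambda_k$. Take the operators dual to the resolution just constructed. They are non-zero, they form a complex, and \ref{it:dual} holds. The two paths around a square are the only paths between its extreme vertices, so $d^2=0$ implies that the square anticommutes. This proves \ref{it:complex}. The orders are listed in \eqref{eq:table}. It remains to decide which operators are standard.

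Let $w\to w'$ come from an ordinary arrow. It does not involve the bold digits, so $ws_k\to w's_k$ is also an arrow of $W^\fp$. Apply $\theta_k$ to the non-zero standard homomorphism $M(w's_k\cdot0)\to M(ws_k\cdot0)$. The result is the standard homomorphism $M(w'\cdot\lambda_k)\to M(w\cdot\lambda_k)$, and it is non-zero by \eqref{eq:survive}. The conformal weights differ by $1$, so any homomorphism between these two modules is determined by an $\fl$-map
\[ F(w'\cdot\lambda_k)\to\fu^-\otimes F(w\cdot\lambda_k). \]
The target is multiplicity free, because the weights of $\fu^-$ have multiplicity one. Hence our homomorphism is the standard one, up to a scalar.

For an exceptional arrow, take $x$ from \eqref{eq:table}. The standard homomorphism $M(w'\cdot\lambda_k)\to M(w\cdot\lambda_k)$ factors through $M(x\cdot\lambda_k)$. This module is zero if $k<n$, and has the opposite parity if $k=n$. In both cases the standard homomorphism vanishes, so ours is non-standard. \qed

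\begin{example}
For $n=3$ each complex consists of one operator. In terms of the weights $\mu+\rho$, the construction runs as follows.
\[ \begin{array}{lll}
k=1: & [2,1,-2]\to[2,-1,-2] & \text{standard, of order }1,\\
k=2: & [2,1,-1]\to[1,-1,-2] & \text{non-standard, of order }2,\\
k=3,\text{ even}: & [2,1,0]\to[0,-1,-2] & \text{non-standard, of order }3,\\
k=3,\text{ odd}: & [2,0,-1]\to[1,0,-2] & \text{standard, of order }1.
\end{array} \]
\end{example}

\section{Exactness of the singular BGG complex}

It remains to pass from polynomials to holomorphic functions. Let $S=S(\fu^-)=\C[\xi_1,\ldots,\xi_N]$. We consider free modules $S^q$ graded so that the basis vectors $e_j$ are homogeneous of non-negative degrees. The norm of an element is the sum of the absolute values of its coefficients.

\begin{lemma}\label{lem:bound}
Let $\phi\colon S^q\to S^r$ be a degree-preserving homomorphism. There is a constant $C$ such that every $h\in\Im\phi$ of degree $t$ has a preimage of degree $t$ and norm at most $C^{t+1}\|h\|$.
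\end{lemma}

\begin{proof}
Let $C_t$ be the best constant in degree $t$. Choose $h_t\in\Im\phi$ of degree $t$ and norm at most $1$, all of whose preimages of degree $t$ have norm at least $C_t$. Then $h=\sum h_t$ has entries in the ring $R$ of convergent power series, and it lies in the closure of $\phi(R^q)$ for the topology defined by the maximal ideal. As $R$ is Noetherian and local, this submodule is closed by Krull's intersection theorem. So $h=\phi(g)$ with $g\in R^q$. Taking homogeneous parts gives $\phi(g_t)=h_t$, whence $C_t\le\|g_t\|$. Since $g$ converges, $\|g_t\|$ grows at most exponentially.
\end{proof}

\begin{theorem}\label{thm:exactness}
For each singular BGG complex $\Delta^\bullet$, the complex $\Gamma(X,\Delta^\bullet)$ of sections over the big affine cell is exact in positive degrees. So is the complex of sheaves $\Delta^\bullet$ on $G/P$.
\end{theorem}

\begin{proof}
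Fix $i\ge1$, and write the part $K_{i+1}\to K_i\to K_{i-1}$ of the dual complex as
\[ S^p\xrightarrow{\ \psi\ }S^q\xrightarrow{\ \phi\ }S^r, \]
graded by the eigenvalues of $-E$, shifted by a constant. It is exact by Theorem \ref{thm:construction}\ref{it:dual}.

Identify a vector $f$ of $q$ formal power series at $0\in X$ with the linear functional $\hat f(g)=\sum_j(g_j(\partial)f_j)(0)$ on $S^q$, and likewise for $S^p$ and $S^r$. Every functional arises in this way. By Subsection \ref{sub:duality}, the differentials of $\Delta^\bullet$ become composition with $\phi$ and $\psi$. Let $\hat f_t$ be the restriction of $\hat f$ to degree $t$, and put
\[ \tau(f)=\limsup_{t\to\infty}\bigl(\|\hat f_t\|/t!\bigr)^{1/t}. \]
The coefficient of $z^\gamma$ in $f_j$ is $\hat f(\xi^\gamma e_j)/\gamma!$, and $N^{-|\gamma|}|\gamma|!\le\gamma!\le|\gamma|!$. Hence $f$ converges near $0$ if and only if $\tau(f)<\infty$, and $f$ is entire if and only if $\tau(f)=0$.

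Suppose $df=0$. Then $\hat f$ vanishes on $\Im\psi=\Ker\phi$, so $\hat f=\ell\circ\phi$ for a functional $\ell$ on $\Im\phi$. By Lemma \ref{lem:bound}, $\|\ell_t\|\le C^{t+1}\|\hat f_t\|$. Extend each $\ell_t$ to the degree $t$ part of $S^r$ without increasing its norm. This gives a vector $v$ of formal power series with
\[ dv=f,\qquad\tau(v)\le C\tau(f). \]
If $f$ is entire, so is $v$, which proves exactness over $X$. If $f$ converges near $0$, so does $v$. This proves exactness on the stalk at $0$, and hence on all stalks by $G$-invariance.
\end{proof}

\end{document}
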